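\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\alg}[1]{\ensuremath{\mathtt{#1}}}
\newcommand{\Arr}{\mathit{Arr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\slack}{\mathrm{slack}}
\newcommand{\Hub}{\mathrm{Hub}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\head}[1]{\smallskip\noindent\emph{\textbf{#1}}}

\title{Almost-Linear-Space Oracles for Planar and Minor-Free\\ Time-Dependent Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $(1+\eps)$-approximate oracles for minimum travel times in time-dependent FIFO networks. For all fixed $\eps,\gamma>0$ they have
(i) space $O(K^{1+\gamma})$, where $K$ is the size of the instance;
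(ii) \emph{polylogarithmic} query time.
For directed planar networks we assume only that the minimum-travel-time functions have bounded slopes. For networks that exclude a fixed minor we also assume that opposite trips take comparable time.
\end{abstract}

\section{Introduction}

A route planner answers many queries on one large network, so it pays to summarize the network in advance. Such a summary is called a distance \emph{oracle}. It is judged by its space, its query time, its approximation factor (stretch) and the time needed to build it. For static networks with a road-like topology, very good oracles exist. Thorup~\cite{Thorup} proved that every planar digraph has an oracle with stretch $1+\eps$, near-linear space and nearly constant query time. Klein~\cite{Klein} independently treated undirected planar graphs, and the undirected result extends to all graphs that exclude a fixed minor~\cite{AG,CCLMST}.

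Travel times on roads, however, vary during the day. In the standard model, the cost of an arc is a periodic, continuous, piecewise linear (pwl) function of the moment at which the arc is entered. Entering later never means leaving earlier; this is the FIFO property. A query names an origin $o$, a destination $d$ and a departure time $t_o$, and asks for the minimum travel time $D[o,d](t_o)$. We ask whether guarantees of the static kind can be had in this model.

\head{Problem Setting and Related Work.}
Let $n$ be the number of vertices and $K\ge n$ the total number of breakpoints of the arc-cost functions, so that the instance has size $\Theta(K)$. A single query is solved in near-linear time by the time-dependent version of Dijkstra's algorithm, \alg{TDD}~\cite{Dreyfus,OrdaRom}. Tabulating exact answers is out of reach, since even one function $D[o,d]$ can have $n^{\Omega(\log n)}$ breakpoints~\cite{FHS}. Many speedup techniques perform well on real data~\cite{Bast}, but the evidence for them is mainly experimental.

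The first time-dependent oracles with proven guarantees are due to Kontogiannis and Zaroliagis~\cite{KZ}. They apply to sparse networks under two assumptions: minimum travel times have bounded slopes, and opposite trips take comparable time. Their query time is a sublinear power of $n$. Their space is subquadratic if the number $K^*$ of breakpoints at which a slope increases is small. Kontogiannis, Wagner and Zaroliagis~\cite{KWZ,KWZ2} removed the dependence on $K^*$, and obtained a query time that scales with the Dijkstra-Rank $\Gamma$ of the query. For this they added two assumptions on the growth of Dijkstra balls, and worked with a period $T$ that is a small power of $n$. We know of no stronger published guarantees, even for planar networks. Thus the known oracles have barely subquadratic space and polynomial query time.

The static constructions do not carry over directly. They cut the graph along short paths and place a few portals on each path. But the slope assumption concerns only \emph{optimal} routes. It is not inherited by subgraphs, and a path that is short when a trip starts may be arbitrarily long by the time the traveller crosses it.

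\head{Our Contributions.}
We show that \emph{every planar time-dependent network with bounded slopes has an oracle with stretch $1+\eps$, space $O(K^{1+\gamma})$ and polylogarithmic query time}, for all fixed $\eps,\gamma>0$ (Theorem~\ref{thm:epoch} and Corollary~\ref{cor:main}). This uses one of the four assumptions of~\cite{KWZ}. The construction is deterministic, and both bounds are polynomial in $1/\eps$. Under the two assumptions of~\cite{KZ}, a randomized construction gives the same bounds, for fixed $\eps$, on every class that excludes a minor. The proof has four parts.

\emph{(i)} The \alg{FREEZE} method (Section~\ref{sec:freeze}) evaluates every arc at the moment when a common wavefront reaches it. This gives a static digraph whose distances tell, up to a constant factor, how far a trip falls behind the wavefront.
\emph{(ii)} The \alg{TILE} and \alg{SIEVE} testers (Section~\ref{sec:testers}) decide approximately whether a deadline can be met. They use the static digraph to settle the trips close to the wavefront, regroup the remaining trips, and freeze again. Each round shrinks the uncertainty by a constant factor, so $O(\log(1/\eps))$ rounds suffice.
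\emph{(iii)} The \alg{WINDOW} oracle (Section~\ref{sec:window}) keeps one tester for each time window. It uses $\Ot(nT)$ space regardless of $K$, and answers planar queries in $O(\log\log n)$ time. One variant is built in $\Ot(K+n^{7/4}T)$ time.
\emph{(iv)} The \alg{EPOCH} oracle (Section~\ref{sec:epoch}) removes the dependence on $T$.

Table~\ref{tab} compares the bounds. The comparison has limits: the earlier oracles need no excluded minor, ours report travel times rather than routes, and the preprocessing time of \alg{EPOCH} is polynomial but not claimed to be subquadratic.

Several ingredients have static precedents. Improving a crude approximation by repeatedly passing to reduced costs is the idea behind scaling algorithms for shortest paths~\cite{Gabow,KS}. Grouping vertex pairs by a few comparisons at a separator is used for diameter problems~\cite{CK}, recently also in planar digraphs~\cite{AKMR}. The colouring step of \alg{SIEVE} is random separation~\cite{CCC}. The recursion over time in \alg{EPOCH} follows offline dynamic algorithms~\cite{Eppstein,CGHPS}, with hub labels~\cite{CHKZ} as sparsifiers. The main new step is Lemma~\ref{lem:freeze}, together with its recursive use on groups of origin--destination pairs.

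\begin{table}[t]
\centering\small
\begin{tabular}{|r||c|c|c|c|}
\hline
 & graphs & assumptions & space & query time\\ \hline\hline
\cite{KZ} & sparse & 1, 2 & $(K^*+1)\,n^{2-\beta+o(1)}$ & $n^{\xi+o(1)}$\\ \hline
\cite{KWZ} & sparse & 1, 2, ball growth & $n^{2-\beta+o(1)}$ & $\approx\Gamma^{\xi+o(1)}$\\ \hline\hline
\alg{WINDOW} & planar & 1 & $\Ot(nT)$ & $O(\log\log n)$\\ \hline
\alg{WINDOW} & minor-free & 1, 2 & $\Ot(nT)$ & $O(\log n\log\log n)$\\ \hline
\alg{EPOCH} & planar & 1 & $O(K^{1+\gamma})$ & $\log^{O(1)}n$\\ \hline
\alg{EPOCH} & minor-free & 1, 2 & $K^{1+o(1)}$ & $\log^{2+o(1)}n$\\ \hline
\end{tabular}
\caption{Time-dependent oracles. The last four have stretch $1+\eps$, and $\eps,\gamma>0$ are arbitrary constants. In the first two, the constants $\beta,\xi\in(0,1)$ are traded off against the stretch.}\label{tab}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\head{Notation and Terminology.}
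We mostly follow~\cite{KWZ}. An instance is a strongly connected simple digraph $G=(V,A)$ with a continuous pwl function $D[a]:\mathbb R\to[1,M]$ of period $T$ for each arc $a$. Each function is given by at least one breakpoint. The FIFO property says that $\Arr[a](t)=t+D[a](t)$ is non-decreasing. Composing these functions along a walk gives its arrival time. We write $\Arr[o,d](t)$ for the earliest arrival time over all walks from $o$ to $d$, and $D[o,d](t)=\Arr[o,d](t)-t$. Then $\Arr[o,d]$ is non-decreasing, $\Arr[d,d](t)=t$, and
\[
\Arr[o,d](t)\le \Arr[v,d]\bigl(\Arr[o,v](t)\bigr)\qquad\text{for all }v\in V .
\]
An oracle has stretch $1+\eps$ if its answer to every query $(o,d,t_o)$ lies between $D[o,d](t_o)$ and $(1+\eps)D[o,d](t_o)$. We may assume $o\ne d$, $t_o\in[0,T)$ and $\eps\le 1/2$.

A time value occupies one word, and arithmetic on time values, including rounding, takes constant time. To keep the bounds short, we take $K$, $M$ and $1/\eps$ to be at most polynomial in $n$. The notation $\Ot$ hides powers of $\log n$. Static dictionaries and lowest common ancestor queries are implemented deterministically, with linear space, near-linear construction time and constant query time~\cite{HMP,HT}.

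\head{Assumptions on the travel-time metric.}
Both assumptions come from~\cite{KZ}, and they are the first two of~\cite{KWZ}.

\begin{assumption}[Bounded Travel-Time Slopes]\label{as:slopes}
There are constants $\Lambda_{\min}\in[0,1)$ and $\Lambda_{\max}\ge0$ such that every slope of every function $D[o,d]$ lies in $[-\Lambda_{\min},\Lambda_{\max}]$.
\end{assumption}

\begin{assumption}[Bounded Opposite Trips]\label{as:opp}
There is a constant $\zeta\ge1$ such that $D[d,o](t)\le\zeta\, D[o,d](t)$ for all $o,d,t$.
\end{assumption}

Put $\kappa_-=1-\Lambda_{\min}$, $\kappa_+=1+\Lambda_{\max}$ and $\kappa=\kappa_+/\kappa_-$. Assumption~\ref{as:slopes} then reads
\begin{equation}\label{eq:lip}
\kappa_-\,\mu\;\le\;\Arr[o,d](t+\mu)-\Arr[o,d](t)\;\le\;\kappa_+\,\mu\qquad(\mu\ge0).
\end{equation}
We treat two cases. In the \emph{planar case}, $G$ is planar and Assumption~\ref{as:slopes} holds. In the \emph{minor-free case}, the undirected graph underlying $G$ excludes the complete graph on $h$ vertices as a minor, and both assumptions hold. Hidden constants may depend on $\kappa$, $\zeta$ and $h$.

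\head{Static tools.}
The first tool is Thorup's decomposition of planar digraphs. Appendix~\ref{app:thorup} recalls its proof in the form that we need.

\begin{lemma}[Thorup~\cite{Thorup}]\label{lem:thorup}
Let $H$ be a planar digraph with non-negative weights, and let $\alpha>0$. In near-linear time one can compute an integer level $\iota(v)$ for each vertex, and the following for each non-empty set $V_i=\{v: i\le\iota(v)\le i+2\}$: a tree $\mathcal T_i$ of maximum degree three, and a map $\pi_i$ from $V_i$ to its nodes. Each node owns at most nine directed paths of $H$, which are stored implicitly and have weight at most $\alpha$ each.

For every directed $uv$-path $P$ of weight at most $\alpha$ there is an $i$ with $u,v\in V_i$, such that each node on the path of $\mathcal T_i$ from $\pi_i(u)$ to $\pi_i(v)$ owns a path that shares a vertex with $P$.
\end{lemma}

We also use the main result of~\cite{Thorup}: for a planar digraph with polynomially bounded non-negative integer weights, an oracle with stretch $2$ and query time $\Ot(1)$ can be built deterministically in near-linear time.

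The last tool is the bound of Bourneuf and Pilipczuk on metric weak colouring numbers, which builds on~\cite{CCLMST}.

\begin{lemma}[Bourneuf and Pilipczuk~\cite{BP}]\label{lem:bp}
Consider an undirected graph with positive edge lengths that excludes the complete graph on $h$ vertices as a minor, and let $r>\rho>0$. In polynomial time one can partition its vertices into clusters of diameter at most $\rho$, and give each vertex $v$ a list $L(v)$ of $O((r/\rho)^h)$ clusters, such that every $uv$-path of length at most $r$ meets a cluster in $L(u)\cap L(v)$.
\end{lemma}

In the language of~\cite{BP}, the clusters are linearly ordered, and $L(v)$ consists of those that are weakly $r$-reachable from the cluster of $v$. The least cluster met by a path is weakly reachable from both of its ends.

\section{The \alg{FREEZE} method}\label{sec:freeze}

An \emph{event} is a vertex together with a time. For a departure event $x=(o,t_o)$ and a deadline event $y=(d,t_d)$, let
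\[
\slack(x,y)=t_d-\Arr[o,d](t_o).
\]
The deadline can be met exactly when the slack is non-negative. A \emph{tile} is a product $X\times Y$ of a non-empty finite set of departures and a non-empty finite set of deadlines. We regard $X$ and $Y$ as disjoint, and call $|X|+|Y|$ the \emph{size} of the tile. A tile is \emph{$g$-bounded} if all its pairs have slack at most $g$.

Given a $g$-bounded tile, \alg{FREEZE} runs \alg{TDD} once from all of $X$ to compute the wavefront
\[
\tau(v)=\min_{(o,t_o)\in X}\Arr[o,v](t_o)\qquad(v\in V).
\]
It returns a static digraph $H$. This digraph consists of $G$, a new vertex $x$ with an arc $xo$ for each $x=(o,t_o)\in X$, and a new vertex $y$ with an arc $dy$ for each $y=(d,t_d)\in Y$. The weights are
\[
w(uv)=\Arr[uv](\tau(u))-\tau(v)\quad(uv\in A),\qquad w(xo)=t_o-\tau(o),\qquad w(dy)=\tau(d)+g-t_d .
\]
The first two kinds of weights are non-negative by the definition of $\tau$. The third kind is non-negative because the tile is $g$-bounded. If $G$ is planar, then so is $H$.

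A short path of $H$ need not be a fast route in $G$, since a traveller behind the wavefront sees different arc costs. The \emph{distances} of $H$ are nevertheless correct up to a factor that does not depend on the number of arcs.

\begin{lemma}\label{lem:freeze}
Under Assumption~\ref{as:slopes}, for all $u,d\in V$ and all $(x,y)\in X\times Y$,
\begin{align}
\kappa_-\dist_H(u,d)&\le \Arr[u,d](\tau(u))-\tau(d)\le\kappa_+\dist_H(u,d),\label{eq:lag}\\
\kappa_-\dist_H(x,y)&\le g-\slack(x,y)\le\kappa_+\dist_H(x,y).\label{eq:slack}
\end{align}
\end{lemma}

\begin{proof}
Fix $d$ and put $\phi(u)=\Arr[u,d](\tau(u))-\tau(d)$, so that $\phi(d)=0$. For $u\ne d$, minimizing over the first arc of a walk gives
\[
\phi(u)=\min_{uv\in A}\bigl\{\Arr[v,d](\tau(v)+w(uv))-\tau(d)\bigr\}.
\]
By~\eqref{eq:lip}, the term for $uv$ lies between $\phi(v)+\kappa_-w(uv)$ and $\phi(v)+\kappa_+w(uv)$.

Hence $\phi(u)\le\phi(v)+\kappa_+w(uv)$ for every arc leaving $u\ne d$. Summing along a shortest $ud$-path of $H$ gives the upper bound in~\eqref{eq:lag}.

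For the lower bound, choose at each $u\ne d$ an arc $uv$ that attains the minimum. It satisfies $\phi(u)\ge\phi(v)+\kappa_-w(uv)$. The chosen arcs contain no cycle. Indeed, all arcs of such a cycle would have weight zero, and $w(uv)=0$ implies $\tau(v)=\Arr[uv](\tau(u))>\tau(u)$. So the chosen arcs lead from every $u$ to $d$, and summing along them gives the lower bound.

Finally, for $x=(o,t_o)$ and $y=(d,t_d)$ we have
\[
g-\slack(x,y)=\bigl(\Arr[o,d](t_o)-\Arr[o,d](\tau(o))\bigr)+\phi(o)+w(dy),
\]
while $\dist_H(x,y)=w(xo)+\dist_H(o,d)+w(dy)$. Compare the first terms by~\eqref{eq:lip}, the second by~\eqref{eq:lag}, and the third by $\kappa_-\le1\le\kappa_+$. This proves~\eqref{eq:slack}.
\end{proof}

\section{Testers for deadlines}\label{sec:testers}

Fix a tile of size $N\le n^{O(1)}$ whose times all lie in an interval of length $W$. Such a tile is $W$-bounded. Fix an integer \emph{resolution} $q\ge2$ and put $\delta=W/q$. A \emph{tester} is a data structure that accepts or rejects each pair $(x,y)$ of the tile, in such a way that
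\[
\text{accept}\ \Rightarrow\ \slack(x,y)\ge0,\qquad\qquad \text{reject}\ \Rightarrow\ \slack(x,y)\le\delta .
\]

\head{The \alg{TILE} tester.}
In the planar case we repeatedly partition tiles into smaller tiles. The basic operation, which we call a \emph{split}, is a centroid decomposition. The next two lemmas are purely static and are proved in Appendix~\ref{app:tiles}.

\begin{lemma}\label{lem:split}
Let the events of a tile of size $s$ be mapped to the nodes of a tree of maximum degree three. In time near-linear in $s$ and the size of the tree, the tile can be partitioned into tiles of sizes $s_1,s_2,\dots$ with the following properties.
\begin{enumerate}
\item Each new tile has a node that lies on the tree path between the images of $x$ and $y$, for all its pairs $(x,y)$. If the tree is a path, the relative order of the two images is the same for all its pairs.
\item $\sum_j s_j^{1+\gamma}\le(26/\gamma)\,s^{1+\gamma}$ for every $\gamma\in(0,1]$.
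\item A structure of $O(s)$ words finds the new tile of a given pair in constant time.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:nearfar}
Let $H$ be a planar digraph with non-negative weights, let $X\times Y$ be a tile whose events are vertices of $H$, and let $\alpha>0$. By splits nested to depth at most $36$, the tile can be partitioned into \emph{near} tiles, where all pairs have $\dist_H(x,y)\le11\alpha$, and \emph{far} tiles, where all pairs have $\dist_H(x,y)>\alpha$. The time per split is near-linear in the size of $H$.
\end{lemma}

\alg{TILE} starts with the whole tile and $g=W$, and treats a $g$-bounded tile as follows. If $g\le\delta$, it marks the tile as rejected. Otherwise it performs one \emph{round}. It calls \alg{FREEZE} and applies Lemma~\ref{lem:nearfar} with $\alpha=g/(11\kappa_+)$. It marks the near tiles as accepted, and recurses on each far tile with the bound $g'=(1-\frac1{11\kappa})g$. Each far tile thus gets its own wavefront. Only the marks and the search structures of the splits are stored. A query follows the splits until it reaches a marked tile.

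\begin{theorem}\label{thm:tile}
In the planar case, \alg{TILE} is a tester with query time $O(\log q)$. For every $\gamma\in(0,1]$, both its space and the total size of the tiles it creates are at most $N^{1+\gamma}(2/\gamma)^{O(\log q)}$. It is built deterministically, in $\Ot(n+N)$ time per split.
\end{theorem}

\begin{proof}
By~\eqref{eq:slack}, a pair in a near tile has slack at least $g-11\kappa_+\alpha=0$, and a pair in a far tile has slack less than $g-\kappa_-\alpha=g'$. So the far tiles are $g'$-bounded, and all marks are correct.

The bound $g$ drops to at most $\delta$ within $\lceil11\kappa\ln q\rceil$ rounds. Hence the splits are nested to depth $O(\log q)$, which gives the query time. By Lemma~\ref{lem:split} and induction, the $(1+\gamma)$-th powers of the sizes of the tiles at depth $j$ sum to at most $(26/\gamma)^jN^{1+\gamma}$. Summing over $j$ bounds the total size of the tiles, and the space is linear in this total. Each call of \alg{FREEZE} is charged to the first split of its round.
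\end{proof}

\head{The \alg{SIEVE} tester.}
In the minor-free case we keep a single random far tile in each round, and repeat the whole process many times. Assumption~\ref{as:opp} lets us apply the undirected Lemma~\ref{lem:bp} to the directed graph $H$.

\begin{lemma}\label{lem:lists}
In the minor-free case, let $X\times Y$ be a $g$-bounded subtile of the given tile, where $\delta<g\le W$. In polynomial time one can give each of its events a list of at most $c=O(q^h)$ clusters, such that $\slack(x,y)\ge0$ if the lists of $x$ and $y$ intersect, and $\slack(x,y)\le(1-\frac1{3\kappa})g$ if they do not.
\end{lemma}

\begin{proof}
Run \alg{FREEZE}, and put $\alpha=g/(3\kappa_+)$ and $\psi=(\zeta+\kappa_+)/\kappa_-$. Turn each arc $uv\in A$ into an undirected edge of length $\ell(uv)=D[uv](\tau(u))+w(uv)$.

Such an edge can be crossed in $H$, in either direction, at cost at most $\psi\,\ell(uv)$. This is clear in the direction from $u$ to $v$. For the other direction, put $\mu=D[uv](\tau(u))$. Then $\tau(v)\le\tau(u)+\mu$. By~\eqref{eq:lag}, \eqref{eq:lip} and Assumption~\ref{as:opp},
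\[
\kappa_-\dist_H(v,u)\le\Arr[v,u](\tau(u)+\mu)-\tau(u)\le D[v,u](\tau(u))+\kappa_+\mu\le(\zeta+\kappa_+)\mu .
\]

Apply Lemma~\ref{lem:bp} to the lengths $\ell$, with $r=2W$ and $\rho=\alpha/\psi$. Then $r/\rho=O(q)$, and any two vertices of a cluster are within distance $\alpha$ of each other in $H$. The list of $x=(o,t_o)$ consists of the clusters $C\in L(o)$ with $\dist_H(x,C)\le\alpha$. The list of $y=(d,t_d)$ consists of the clusters $C\in L(d)$ with $\dist_H(C,y)\le\alpha$.

If the two lists intersect, then $\dist_H(x,y)\le3\alpha$, and the slack is non-negative by~\eqref{eq:slack}.

Now suppose that $\dist_H(x,y)\le\alpha$, and let $P$ be the part of a shortest $xy$-path between $o$ and $d$. Since $\ell(uv)=2w(uv)+\tau(v)-\tau(u)$, we have
\[
\ell(P)=2w(P)+\tau(d)-\tau(o)=2w(P)+w(xo)+w(dy)+t_d-t_o-g\le2\alpha+W\le r .
\]
So $P$ meets a cluster of $L(o)\cap L(d)$, and this cluster is in both lists. Disjoint lists therefore imply $\dist_H(x,y)>\alpha$, and~\eqref{eq:slack} gives the claimed bound.
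\end{proof}

A \emph{trial} of \alg{SIEVE} starts with the whole tile and $g=W$. While $g>\delta$ and both sides of the tile are non-empty, it performs the following round. It computes the lists of Lemma~\ref{lem:lists}. Every current event records the triple (trial, round, cluster) for each cluster in its list. Every cluster is then coloured red or blue by an independent fair coin. A departure survives if its list is entirely red, and a deadline survives if its list is entirely blue. Finally $g$ is multiplied by $1-\frac1{3\kappa}$. The tester runs independent trials, and accepts $(x,y)$ if $x$ and $y$ have recorded a common triple.

\begin{theorem}\label{thm:sieve}
In the minor-free case, \alg{SIEVE} with $2^{O(q^{h+1})}\log n$ trials is a tester with probability at least $1-n^{-C}$, for any desired constant $C$. It has query time $2^{O(q^{h+1})}\log n$, and stores that many words per event.
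\end{theorem}

\begin{proof}
A surviving departure and a surviving deadline have disjoint lists. By Lemma~\ref{lem:lists}, the current tile is therefore always $g$-bounded, and every accepted pair has non-negative slack. A trial has at most $m=\lceil3\kappa\ln q\rceil$ rounds.

Take a pair with slack greater than $\delta$. Whenever both its events enter a round, either they record a common triple, or their lists are disjoint and both survive with probability at least $4^{-c}$. They cannot both survive the last round. So they record a common triple during the trial with probability at least $4^{-cm}$. After $O(4^{cm}\log n)$ trials, a union bound over the at most $N^2$ pairs gives the success probability. Each event records at most $cm$ triples per trial, and a query merges two sorted lists of triples.
\end{proof}

\section{The \alg{WINDOW} oracle}\label{sec:window}

We now pass from deadlines to travel times. The \emph{scales} are $R=1,2,4,\dots$, up to the first power of two that is at least $nM$. At scale $R$, for $0\le i<\lceil T/R\rceil$, \emph{slot} $i$ consists of the departure times $[iR,(i+1)R)$. Its \emph{window} is the interval $I=[iR,(i+4)R]$.

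Let $U\subseteq V$ and $\eta\in(0,1)$, and put $q=\lceil4(\kappa_++2)/\eta\rceil$. Divide $I$ by $q+1$ equally spaced grid points, at distance $\delta=4R/q$. The \emph{table} for $(U,I,\eta)$ is a tester of resolution $q$ whose departures, and also whose deadlines, are all pairs of a vertex of $U$ and a grid point. It has $N=O(|U|/\eta)$ events. We use \alg{TILE} in the planar case and \alg{SIEVE} in the minor-free case. Each of our oracles has polynomially many tables, so in the minor-free case all of them are correct with probability at least $1-1/n$. We assume this from now on.

\begin{lemma}\label{lem:table}
Given $u,v\in U$ and $t\in I$, a lookup with $O(\log q)$ tests returns either $\infty$ or a value between $\Arr[u,v](t)$ and $\Arr[u,v](t)+\eta R$. The value is finite whenever $\Arr[u,v](t)+\eta R\in I$.
\end{lemma}

\begin{proof}
Round $t$ up to a grid point $t'$, and test the departure $(u,t')$ against deadlines $(v,\theta)$. An accepted $\theta$ is at least $\Arr[u,v](t')\ge\Arr[u,v](t)$. By~\eqref{eq:lip}, a rejected $\theta$ satisfies
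\[
\theta+\delta\le\Arr[u,v](t')+2\delta\le\Arr[u,v](t)+(\kappa_++2)\delta\le\Arr[u,v](t)+\eta R .
\]
If the last grid point is rejected, then $\Arr[u,v](t)+\eta R\notin I$, and we return $\infty$. Otherwise bisection finds an accepted grid point that either is the first one or follows a rejected one, and we return it.
\end{proof}

\alg{WINDOW} stores the table for $(V,I,\eps/2)$, for every scale and every window $I$ at that scale.

\begin{theorem}\label{thm:window}
Let $1\le T\le n^{O(1)}$. \alg{WINDOW} has stretch $1+\eps$. In the planar case it has space $nT(\log n)^{O(\log(1/\eps))}$ and query time $O(\log^2(1/\eps)\log\log n)$. In the minor-free case, for fixed $\eps$, it has space $\Ot(nT)$ and query time $O(\log n\log\log n)$.
\end{theorem}

\begin{proof}
Let $D=D[o,d](t_o)$, so that $1\le D\le nM$. At each scale we can look up $(o,d,t_o)$ in the table of the slot that contains $t_o$. By Lemma~\ref{lem:table}, the result is finite whenever $D\le R$, and in particular at the largest scale. Bisection over the $O(\log n)$ scales finds a scale $R$ with a finite result, such that $R=1$ or the result at scale $R/2$ is infinite. In both cases $D>R/2$. We return the finite result minus $t_o$. The error is at most $\eps R/2\le\eps D$.

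There are $\sum_R\lceil T/R\rceil=O(T+\log n)$ tables. The bounds follow from Theorem~\ref{thm:tile} with $\gamma=1/\log_2N$, and from Theorem~\ref{thm:sieve}.
\end{proof}

Space can be traded for preprocessing time. For $\sigma=n^{1/4}$ and $T\le n^{1/4-\Omega(1)}$, the next corollary gives subquadratic preprocessing once the input has been read.

\begin{corollary}\label{cor:time}
In the planar case, for fixed $\eps$ and $1\le\sigma\le n^{1/4}$, a variant of \alg{WINDOW} has preprocessing time $\Ot(K+n^2T/\sigma)$, space $\Ot(\sigma nT)$ and query time $O(\log\log n)$.
\end{corollary}

\begin{proof}
In each tester, stop splitting a tile once its size is at most $\sigma$, and store an answer for each of its pairs. The tiles of a tester have total size $\Ot(n)$. So there remain $\Ot(n/\sigma)$ splits, each taking $\Ot(n)$ time, and $\Ot(n\sigma)$ stored answers. It suffices to compute each answer in $O(\sqrt n)$ time, after $\Ot(n^{3/2})$ time per window.

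Decompose $G$ recursively by planar separators~\cite{LT}. Every $od$-path lies inside some piece of the decomposition and meets the separator of that piece. The separators of all pieces that contain $o$ have $O(\sqrt n)$ vertices in total. Put a grid of step $\delta'=\delta/\kappa_+$ on the window. For every piece, separator vertex $s$ and grid point $\theta$, run \alg{TDD} inside the piece, forwards from $(s,\theta)$ and backwards from $(s,\theta+\delta')$. This takes $\Ot(n^{3/2})$ time.

Accept $((o,t_o),(d,t_d))$ if one of these pairs of searches shows both that $(o,t_o)$ reaches $s$ by time $\theta+\delta'$, and that $(s,\theta)$ reaches $d$ by time $t_d-\delta$. In that case~\eqref{eq:lip}, applied in $G$, gives
\[
\Arr[o,d](t_o)\le\Arr[s,d](\theta+\delta')\le\Arr[s,d](\theta)+\delta\le t_d .
\]
Conversely, a pair with slack greater than $\delta$ is accepted: take a separator vertex $s$ on its optimal path as above, and round the time of passing $s$ down to the grid.
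\end{proof}

\section{The \alg{EPOCH} oracle}\label{sec:epoch}

\alg{WINDOW} pays for all $n$ vertices in every window, even when few arc costs vary there. \alg{EPOCH} keeps a table only for a few vertices associated with the arcs that do vary. A query travels from $o$ and $d$ to these vertices through a hierarchy of static graphs, which are valid during shorter and shorter intervals of time. We use the following static hub sets, constructed in Appendix~\ref{app:hubs}.

\begin{lemma}\label{lem:hubs}
Let $H$ be a digraph on $V$ with positive weights, let $R>0$ and let $\eta\in(0,1)$. Suppose that (a) $H$ is planar, or (b) $H$ excludes the complete graph on $h$ vertices as a minor, and each arc has an opposite arc of at most $\zeta$ times its weight. In polynomial time one can compute sets $\Hub(v)\subseteq V$ of size at most $\lambda$, such that whenever $\dist_H(u,v)\le2R$, some $p\in\Hub(u)\cap\Hub(v)$ satisfies
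\[
\dist_H(u,p)+\dist_H(p,v)\le\dist_H(u,v)+\eta R .
\]
Here $\lambda=O(\eta^{-2}\log^2n)$ in case (a), and $\lambda=O(\eta^{-h})$ in case (b).
\end{lemma}

\head{Preprocessing of \alg{EPOCH}.}
Fix an integer $k$ with $1\le k\le\log_2n$, and put $\eta=\eps/(10k\kappa_+)$. The \emph{rounded cost} of an arc $a$ at time $t$ is the least power of $1+\eta$ that is at least $D[a](t)$. A \emph{change} of $a$ is a time at which its rounded cost is discontinuous. Each linear piece of $D[a]$ causes $O(\eta^{-1}\log n)$ changes. So the number of changes per period, over all arcs, is at most some $J=\Theta(K\eta^{-1}\log n)$. We build the following structure for each scale $R$.

An arc is \emph{active} in a slot if it has a change in the window of that slot. Summed over all slots, the number of active arcs is $O(J)$. This is clear if $T<R$, as there is then only one slot. Otherwise all windows lie in $[0,5T]$, and each time belongs to at most five of them.

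Merge every maximal run of slots without active arcs into one \emph{block}, and make every other slot a block of its own. There are $O(J)$ blocks. Make them, in order, the leaves of a tree of degree $O(J^{1/k})$ in which all leaves have depth $k$. For a node $z$ other than the root, we define four objects.
\begin{itemize}
\item $S_z$ is the set of endpoints of the arcs that are \emph{active at $z$}, that is, active in some slot below $z$.
\item $G_z$ is the static digraph on $V$ formed by all other arcs. The windows below $z$ cover an interval on which these arcs have constant rounded costs, and these costs are their weights. In the minor-free case we add, for each such arc, an opposite arc of $\zeta$ times its weight.
\item $\Hub_z$ denotes the hub sets of Lemma~\ref{lem:hubs} for $G_z$.
\item $U_z=\bigcup_{v\in S_z}\Hub_z(v)$.
\end{itemize}
For the root we put $U_z=V$. Along a path down the tree, the graphs $G_z$ gain arcs while the old arcs keep their weights, and the sets $S_z$ shrink.

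A node $z$ with parent $z'$ stores $U_z$. For each $v\in U_{z'}$ it also stores $\Hub_z(v)$, with the distances in $G_z$ from $v$ to these hubs and back. A leaf $z$ with an active arc consists of a single slot, with some window $I$, and it stores in addition the table for $(U_z,I,\eta)$.

\head{The query algorithm.}
At each scale $R$ we find the block of $t_o$ by binary search. Let $z_0,\dots,z_k$ be the path from the root to this leaf, and write $\dist_j$ for distances in $G_{z_j}$. Start with $F_0=\{(o,0)\}$ and $B_0=\{(d,0)\}$. For $j=1,\dots,k$, compute
\begin{align*}
F'_j&=\{(p,\ \mu+\dist_j(u,p)) : (u,\mu)\in F_{j-1},\ p\in\Hub_{z_j}(u)\},\\
B'_j&=\{(p,\ \nu+\dist_j(p,v)) : (v,\nu)\in B_{j-1},\ p\in\Hub_{z_j}(v)\},
\end{align*}
omitting infinite values. Whenever $(p,\mu)\in F'_j$ and $(p,\nu)\in B'_j$, the sum $\mu+\nu$ is a \emph{candidate}. Let $F_j$ and $B_j$ consist of the entries of $F'_j$ and $B'_j$ whose vertex lies in $U_{z_j}$.

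If $z_k$ has a table, look up $(u,v,t_o+\mu)$ for all $(u,\mu)\in F_k$ and $(v,\nu)\in B_k$ with $\mu\le2R$. A finite result $\theta$ gives the candidate $\theta+\nu-t_o$.

Candidates larger than $2R$ are discarded. The answer is the least remaining candidate over all scales.

\begin{theorem}\label{thm:epoch}
For every period $T$, \alg{EPOCH} has stretch $1+\eps$ and the following complexities.
\begin{enumerate}
\item In the planar case it has space $K^{1+1/k}(2k)^{O(\log(k/\eps))}\log^{O(1)}n$ and query time $(k\eps^{-1}\log n)^{O(k)}$. It is deterministic.
\item In the minor-free case it has space $K^{1+1/k}\,2^{O((k/\eps)^{h+1})}\log^{O(1)}n$ and query time $2^{O((k/\eps)^{h+1})}\log^2n$. With probability at least $1-1/n$ it is correct on all queries.
\end{enumerate}
In both cases the preprocessing time is at most the space bound times a polynomial in $n$.
\end{theorem}

\begin{proof}
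Put $D=D[o,d](t_o)$.

\emph{No candidate is too small.} Consider any scale $R$, and write $\dist=\dist_k$. Let $t\in[t_o,t_o+2R]$; this interval lies in the window of $t_o$. For every arc $uv$ of $G_{z_k}$, the travel time $D[u,v](t)$ is at most the weight of the arc. For the added opposite arcs this follows from Assumption~\ref{as:opp}. Composing along a path gives
\begin{equation}\label{eq:static}
\dist(u,v)\le\mu\ \text{ and }\ [t,t+\mu]\subseteq[t_o,t_o+2R]\quad\Longrightarrow\quad\Arr[u,v](t)\le t+\mu .
\end{equation}
Every $(u,\mu)\in F'_j$ satisfies $\dist(o,u)\le\mu$, and every $(v,\nu)\in B'_j$ satisfies $\dist(v,d)\le\nu$. So a candidate $\mu+\nu\le2R$ is at least $D$. For a candidate $\theta+\nu-t_o\le2R$, implication~\eqref{eq:static} and Lemma~\ref{lem:table} give
\[
\Arr[o,u](t_o)\le t_o+\mu,\qquad\Arr[u,v](t_o+\mu)\le\theta,\qquad\Arr[v,d](\theta)\le\theta+\nu .
\]
This candidate is therefore at least $D$ as well.

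\emph{Some candidate is small enough.} Take the scale with $R/2<D\le R$. We find a candidate of value at most $D+5k\kappa_+\eta R=D+\eps R/2$. This is at most $(1+\eps)D$, and also at most $2R$. All static paths below have weight at most $2R$, and all times lie in $[t_o,t_o+2R]$.

We use the following step, and its mirror image for $B_j$. Let $(u,\mu)\in F_{j-1}$. Let $Q$ be a shortest path of $G_{z_k}$ that starts at $u$ and meets $S_{z_j}$, and let $s$ be its first vertex in $S_{z_j}$. Then
\begin{equation}\label{eq:step}
\text{some $(p,\mu')\in F_j$ satisfies}\quad\mu'+\dist(p,s)\le\mu+\dist(u,s)+\eta R .
\end{equation}
Indeed, an arc of $G_{z_k}$ that is missing from $G_{z_j}$ has both ends in $S_{z_j}$. So the part of $Q$ up to $s$ lies in $G_{z_j}$. Lemma~\ref{lem:hubs} gives a suitable $p\in\Hub_{z_j}(u)\cap\Hub_{z_j}(s)$, and $p\in U_{z_j}$ because $s\in S_{z_j}$.

Let $P$ be an optimal path for the query. When $P$ traverses an arc that is not active at $z_k$, the weight of that arc is at most $1+\eta$ times the time spent on it.

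\emph{Case 1: no arc of $P$ is active at $z_k$.} Then $\dist(o,d)\le D+\eta R$. We maintain entries $(u,\mu)\in F_{j-1}$ and $(v,\nu)\in B_{j-1}$ with
\[
\mu+\dist(u,v)+\nu\le D+(2j-1)\eta R .
\]
They exist for $j=1$. Let $Q$ be a shortest $uv$-path of $G_{z_k}$. If $Q$ lies in $G_{z_j}$, which is certain for $j=k$, then Lemma~\ref{lem:hubs} gives a candidate of value at most $D+2j\eta R$, and we are done. Otherwise $Q$ meets $S_{z_j}$. Applying~\eqref{eq:step} at its first vertex in $S_{z_j}$, and the mirror image at its last, gives the entries for $j+1$.

\emph{Case 2: some arc of $P$ is active at $z_k$.} Let $s$ be the tail of the first such arc, and $s'$ the head of the last. Let $P$ pass them at times $t_s$ and $t_{s'}$. Then
\[
\dist(o,s)\le t_s-t_o+\eta R,\qquad\dist(s',d)\le t_o+D-t_{s'}+\eta R .
\]
Both $s$ and $s'$ lie in $S_{z_j}$ for all $j\ge1$. Apply~\eqref{eq:step} $k$ times, each time to a shortest path from the current vertex to $s$, and do the same backwards for $s'$. With $E=(k+1)\eta R$, this gives $(u,\mu)\in F_k$ and $(v,\nu)\in B_k$ such that
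\[
t_o+\mu+\dist(u,s)\le t_s+E,\qquad t_{s'}+\dist(s',v)+\nu\le t_o+D+E .
\]
Now leave $u$ at time $t_o+\mu$. By~\eqref{eq:static} we can reach $s$ by time $t_s+E$. By~\eqref{eq:lip} we can then reach $s'$ by time $t_{s'}+\kappa_+E$. By~\eqref{eq:static} again we can reach $v$ by time $t_o+D+(\kappa_++1)E-\nu$. So the lookup of $(u,v,t_o+\mu)$ is finite. Its candidate is at most
\[
D+(\kappa_++1)E+\eta R\le D+5k\kappa_+\eta R .
\]

\emph{Complexities.} There are $O(\log n)$ scales; consider one of them. The nodes at one depth have disjoint sets of slots, so $\sum_z|U_z|=O(J\lambda)$ at each depth below the root. The hub sets and their distances thus take $O\bigl(J^{1/k}\lambda(n+kJ\lambda)\bigr)$ words. The tables have resolution $q=O(k/\eps)$, and $O(J\lambda q)$ events altogether. Their space is bounded by Theorem~\ref{thm:tile} with $\gamma=1/k$, or by Theorem~\ref{thm:sieve}. Substituting $J$ and $\lambda$ gives the space bounds.

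The sets $F'_j$ and $B'_j$ have at most $\lambda^j$ entries. So a query spends $O(\log n+k\lambda^{2k})$ time per scale, plus at most $\lambda^{2k}$ lookups. This gives the query times. Finally, the blocks can be read off from the sorted list of changes, and each family of hub sets, each split and each round of \alg{SIEVE} takes polynomial time.
\end{proof}

We close with three choices of the depth $k$.

\begin{corollary}\label{cor:main}
The following oracles of stretch $1+\eps$ can be built in polynomial time.
\begin{enumerate}
\item In the planar case, for fixed $\gamma>0$: space $K^{1+\gamma}\eps^{-O(1)}$ and query time $(\eps^{-1}\log n)^{O(1)}$.
\item In the planar case, for fixed $\eps$: space $K^{1+o(1)}$ and query time $n^{o(1)}$.
\item In the minor-free case, for fixed $\eps$ and with probability at least $1-1/n$: space $K^{1+o(1)}$ and query time $\log^{2+o(1)}n$.
\end{enumerate}
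\end{corollary}

\begin{proof}
Take $k=\lceil2/\gamma\rceil$, $k=\lceil\sqrt{\log n}\,\rceil$ and $k=\lceil\log\log\log n\rceil$, respectively, and recall that $K\ge n$.
\end{proof}

\appendix

\section{Review of the decomposition in \cite{Thorup}}\label{app:thorup}

\begin{proof}[Proof of Lemma~\ref{lem:thorup}]
Delete the arcs of weight greater than $\alpha$. Treat each weakly connected component separately, and afterwards shift the levels so that those of different components differ by at least three.

Choose a vertex $v_0$. Level $0$ consists of the vertices at distance at most $\alpha$ from $v_0$. For odd $j$, level $j$ consists of the remaining vertices at distance at most $\alpha$ \emph{to} the lower levels. For even $j>0$, it consists of the remaining vertices at distance at most $\alpha$ \emph{from} the lower levels. By weak connectivity every vertex gets a level. The search for level $j$ needs to start only from levels $j-1$ and $j-2$, so the total time is near-linear.

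Let $P$ have weight at most $\alpha$, and let $s$ be a vertex of $P$ of least level $i$. The vertices before $s$ have level at most the first odd number above $i$. Those after $s$ have level at most the first even number above $i$. So $P$ lies in $V_i$.

Ignoring directions, the shortest-path forests of the searches form a spanning tree rooted at $v_0$. The part of a root path that lies in one level is a directed path of weight at most $\alpha$. For each $i$, delete the levels above $i+2$, and contract the levels below $i$, if there are any, into the root. These lower levels are connected, so the result is planar. Apart from a contracted root, each root path now consists of at most three directed paths of $H$ of weight at most $\alpha$. The graphs for all $i$ have linear total size.

Triangulate the underlying simple plane graph. (If it has fewer than three vertices, let $\mathcal T_i$ be a single node that owns the vertices of $V_i$ as trivial paths.) Let $\mathcal T_i$ be the tree on the faces formed by the duals of the non-tree edges. A face owns the at most nine directed paths that make up the root paths of its corners. Let $\pi_i(v)$ be any face incident to $v$.

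Let $P$ be a $uv$-path in $V_i$, and let $f$ be a face on the path of $\mathcal T_i$ from $\pi_i(u)$ to $\pi_i(v)$. If $\pi_i(u)=\pi_i(v)$, then $u$ is a corner of $f$. Otherwise that tree path uses the dual of an edge of $f$. The fundamental cycle of this edge separates the faces $\pi_i(u)$ and $\pi_i(v)$, so $P$ contains a vertex of the cycle. This vertex lies on the root path of a corner of $f$, and it is not a contracted root.
\end{proof}

\section{Analysis of the splits}\label{app:tiles}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Choose a node $f$ whose removal leaves at most $s/2$ events in each component. The events fall into at most four groups: those mapped to $f$, and those in each component. For every ordered pair of groups, take the product of the departures in the first and the deadlines in the second. If both groups are the same component, recurse on that component. The other products, at most $13$ in number, become tiles with node $f$, provided that they are non-empty. Property 1 is immediate.

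The calls at depth $i$ have disjoint sets of events, each of size at most $s2^{-i}$. Their tiles therefore contribute at most $13s(s2^{-i})^\gamma$ to the sum in property 2. That property follows from $\sum_{i\ge0}2^{-i\gamma}\le2/\gamma$.

Every call has an event at its chosen node or has at least two children, so there are $O(s)$ calls. Store in a dictionary, for each event, the call at whose chosen node it lies. The tile of $(x,y)$ is created in the lowest common ancestor of the two calls. Preorder numbers tell to which of the four groups $x$ and $y$ belong there. This gives property 3.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nearfar}]
If every event has a numerical key, one split on the path of sorted keys makes the truth of ``key of $x$ $\le$ key of $y$'' constant on each new tile. We call such a split a \emph{comparison}.

Apply Lemma~\ref{lem:thorup}. Perform the six comparisons $\iota(x)\le\iota(y)+j$, for $j=-3,\dots,2$. On each resulting tile, either $|\iota(x)-\iota(y)|\ge3$ for all pairs, or $\iota(x)-\iota(y)$ is constant. In the first case no $V_i$ contains both events of a pair, so the tile is far. In the second case $\iota(x)$ and $\iota(y)$ are both constant, because the tile is a product. At most three sets $V_i$ contain both levels, and we split by their trees $\mathcal T_i$ in turn. Each resulting tile has at most three nodes, and these own at most $27$ paths. For every pair $(x,y)$ of the tile, every $xy$-path of weight at most $\alpha$ meets one of these $27$ paths.

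We spend one comparison on each of them. To compute the keys quickly, delete the arcs of $H$ of weight greater than $2\alpha$, round the other weights up to multiples of $\alpha/(2|V(H)|)$, and build Thorup's oracle of stretch $2$. Its estimates are never below $\dist_H$, and they are at most $5\alpha$ whenever $\dist_H\le2\alpha$.

Let $Q=v_1\dots v_m$ be one of the paths. Call an index $j$ \emph{good} for $x$ if the estimate from $x$ to $v_j$ is at most $5\alpha$. By convention $m+1$ is good and $0$ is not. By bisection, find a good index $\mathrm{in}(x)$ whose predecessor is not good. No $v_j$ with $j<\mathrm{in}(x)$ is within distance $\alpha$ from $x$, since following $Q$ from $v_j$ would make the predecessor good. Symmetrically, find $\mathrm{out}(y)\in\{0,\dots,m\}$ such that $\dist_H(v_j,y)>\alpha$ for all $j>\mathrm{out}(y)$, and $\dist_H(v_{\mathrm{out}(y)},y)\le5\alpha$ unless $\mathrm{out}(y)=0$.

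Compare $\mathrm{in}(x)$ with $\mathrm{out}(y)$. If $\mathrm{in}(x)\le\mathrm{out}(y)$, then $\dist_H(x,y)\le5\alpha+\alpha+5\alpha$, so the tile is near. Otherwise no $xy$-path of weight at most $\alpha$ meets $Q$. A tile on which all these comparisons fail is therefore far. The depth is at most $6+3+27=36$.
\end{proof}

\section{Construction of the hub sets}\label{app:hubs}

\begin{proof}[Proof of Lemma~\ref{lem:hubs}]
(a) This is a variant of Thorup's labels. Apply Lemma~\ref{lem:thorup} with $\alpha=2R$, and take a centroid decomposition of each $\mathcal T_i$. For each of the three $i$ with $v\in V_i$, give $v$ the paths owned by $\pi_i(v)$ and by its ancestors in the centroid decomposition. Put $\theta=\eta R/3$, and partition the vertices of each path greedily into $O(1/\eta)$ subpaths of weight at most $\theta$. Every vertex now has $O(\eta^{-1}\log n)$ subpaths. A shortest $uv$-path of weight at most $2R$ meets a subpath common to $u$ and $v$, because the lowest common ancestor of two nodes in a centroid decomposition lies on the tree path between them.

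Build a balanced binary search tree on the vertices of each subpath $Q$. For each subpath $Q$ of $v$ and each $j=0,\dots,\lceil2R/\theta\rceil$, take the first vertex of $Q$ at distance at most $j\theta$ from $v$, and the last vertex of $Q$ at distance at most $j\theta$ to $v$, if they exist. Put these vertices, and their ancestors in the search tree, into $\Hub(v)$. Then $|\Hub(v)|=O(\eta^{-2}\log^2n)$.

Suppose that a shortest $uv$-path meets a common subpath $Q$ at $s$. Round $\dist_H(u,s)$ and $\dist_H(s,v)$ up to multiples of $\theta$. The vertex taken for $u$ with the first value is not after $s$ on $Q$, and the vertex taken for $v$ with the second value is not before $s$. Their lowest common ancestor $p$ lies between them on $Q$ and belongs to both hub sets. The route through these three vertices has weight at most $\dist_H(u,v)+3\theta$.

(b) Forget the directions of the arcs, and apply Lemma~\ref{lem:bp} with $r=2R$ and $\rho=\eta R/(2\zeta)$. Fix a representative of each cluster, and let $\Hub(v)$ consist of the representatives of the clusters in $L(v)$. A shortest $uv$-path of weight at most $2R$ meets a cluster of $L(u)\cap L(v)$. A detour to its representative and back has weight at most $2\zeta\rho=\eta R$.
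\end{proof}

\end{document}
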